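\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\be}{\mathbf e}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Sign-changing blow-up and threshold compactness]{Sign-changing blow-up in every dimension and threshold compactness for the Escobar and Yamabe functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M^n,g_*)$ be a smooth compact manifold with coercive conformal energy. Off the round models, the positive critical points of the Escobar and Yamabe functionals form compact sets for $n\le14$ and $n\le24$, respectively. We prove that, without the sign assumption, compactness at bounded energy fails in every dimension $n\ge3$ and on every such manifold. Given $k\ge2$ signs that are not all equal, $g_*$ is a $C^0$ limit of smooth metrics, each of which has a sequence of critical points blowing up as $k$ bubbles with those signs. The examples include smooth domains in $\R^3$ that are $C^1$ close to a ball. For $n\le5$ with boundary, and $n\le9$ without, the examples near the round model are optimal: compactness holds below the two-bubble level and fails at it. The proof prescribes finite jets of a Green matrix by corrugations and solves the balancing equations of all the solutions by a single fixed-point argument.
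\end{abstract}
\keywords{Escobar functional, Yamabe equation, sign-changing solutions, blow-up, threshold compactness}
\subjclass{53C21 (primary); 35B33, 35B44, 35J65 (secondary).}
\maketitle

\section{Introduction}
The compactness problem for the Yamabe equation, and for its scalar-flat analogue on manifolds with boundary, asks whether the solutions belonging to one fixed metric can concentrate. Let $(M^n,g)$ be a smooth compact connected Riemannian manifold, $n\ge3$. We treat two cases together:
\[
\textup{(E)}\quad \partial M\ne\emptyset,\ \ \Sigma=\partial M,\ \ d=n-1;
\qquad\qquad
\textup{(Y)}\quad \partial M=\emptyset,\ \ \Sigma=M,\ \ d=n.
\]
Put $a=(n-2)/2$, $c_n=(n-2)/(4(n-1))$, $q=d/a$, and $\kappa=q/(q-2)$. Thus $\kappa=n-1$ in case (E) and $\kappa=n/2$ in case (Y). Let $H_g$ be the mean curvature, normalized to equal one on the Euclidean unit ball. The conformal energy and its quotient are
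\begin{equation}\label{eq:energy}
\cN_g(u,v)=\int_M\bigl(\langle\nabla u,\nabla v\rangle+c_n\Scal_guv\bigr)+a\int_{\partial M}H_guv,
\qquad
\mathcal J_g[u]=\frac{\cN_g(u,u)}{\|u\|_{L^q(\Sigma)}^2}.
\end{equation}
This is the Escobar functional \cite{Esc92} in case (E) and the Yamabe functional in case (Y). Write $Y(g)$ for its infimum, and $S_*$ for the infimum on the round model, which is the hemisphere or the sphere.

All metrics are assumed \emph{coercive}: $\cN_g(u,u)\ge c\|u\|_{H^1}^2$ for some $c>0$. Up to constant factors, the critical points of $\mathcal J_g$ are the nonzero solutions $u\in H^1(M)$ of
\begin{equation}\label{eq:main}
\cN_g(u,\phi)=\int_\Sigma|u|^{q-2}u\phi\qquad(\phi\in H^1(M)).
\end{equation}
A solution has mass $\int_\Sigma|u|^q=\mathcal J_g[u]^\kappa$. The level of $k$ standard bubbles is therefore $\Lambda_k=k^{1/\kappa}S_*$. We ask whether a bound on $\mathcal J_g$ makes the set of solutions compact when no sign is imposed and $(M,g)$ is not conformally round.

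For positive solutions the answer is known. In case (Y), compactness holds for $n\le24$ by Khuri, Marques, and Schoen \cite{KMS09}, and fails for $n\ge25$ by Brendle and Marques \cite{Bre08,BM09}. In case (E), Almaraz found noncompact examples for $n\ge25$ \cite{Alm11}. Gong, Kim, Musso, and Wei proved that compactness holds for $n\le14$ and fails for $n\ge15$ \cite{GKMW26a,GKMW26b}.

Much less is known for solutions that change sign. Their existence was proved in high dimensions by Ammann and Humbert \cite{AH06}; for a related boundary problem see \cite{CPP25}. Robert and V\'etois constructed sign-changing blow-up for perturbed equations \cite{RV13}. The closest earlier work on \eqref{eq:main} itself is that of Premoselli and V\'etois \cite{PV22}. In case (Y) they found metrics on nontrivial quotients of $S^n$, $n\ge11$, with sign-changing blow-up at the lowest possible level. In small dimensions they proved compactness at that level.

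In case (E), Mukherjee and Sarkar \cite[Theorem~3]{MS26} proved compactness without a sign assumption for $n\ge5$ and nowhere umbilic boundary, at levels below
\[
c_{\mathrm{mix}}=(S_*^\kappa+Y(g)^\kappa)^{1/\kappa}.
\]
They also determined the noncompact Palais--Smale levels up to $\Lambda_2$. These results leave open whether exact critical points stay compact at higher levels. To our knowledge, no blowing-up sequence was known for any smooth non-round metric with $n\le10$ in case (Y), or $n\le14$ in case (E).

Our main theorem shows that there is no range of dimensions in which compactness holds. Let $\cU_{z,\varepsilon}$ be the standard bubble with center $z\in\Sigma$ and scale $\varepsilon$, defined in Section~\ref{sec:prelim}.

\begin{introthm}[Blow-up in every dimension]\label{thm:main}
Let $(M^n,g_*)$ be coercive, in case \textup{(E)} or \textup{(Y)}, with $n\ge3$. Let $k\ge2$, let $\sigma_1,\dots,\sigma_k\in\{\pm1\}$ be not all equal, and let $\omega>0$. There is a smooth coercive metric $g$ on $M$, not conformally equivalent to the round model, with
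\[
\|g-g_*\|_{C^0}+|Y(g)-Y(g_*)|<\omega,
\]
for which \eqref{eq:main} has solutions $u_j$ satisfying
\begin{equation}\label{eq:blowup}
\Bigl\|u_j-\sum_{i=1}^k\sigma_i\,\cU_{z_i^j,\varepsilon_i^j}\Bigr\|_{H^1(M)}\to0,
\qquad\varepsilon_i^j\to0,\qquad z_i^j\to p_i,
\end{equation}
where $p_1,\dots,p_k\in\Sigma$ are distinct. In particular, $\mathcal J_g[u_j]\to\Lambda_k$, $\sup|u_j|\to\infty$, and no subsequence converges in $H^1(M)$.

If $(M,g_*)$ is a bounded Euclidean domain, then $(M,g)$ can be taken isometric to a smooth Euclidean domain whose boundary is arbitrarily $C^1$ close to $\partial M$.
\end{introthm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. Equal signs are excluded by the compactness theorems for positive solutions, in the dimensions where these hold. For standard bubbles at distinct points, this is therefore the only restriction on the signs. The next theorem raises the threshold $c_{\mathrm{mix}}$ in low dimensions, with no curvature hypothesis, and shows that the level $\Lambda_2$ is optimal.

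\begin{introthm}[The first noncompact level]\label{thm:threshold}
Assume $3\le n\le5$ in case \textup{(E)}, or $3\le n\le9$ in case \textup{(Y)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Let $(M,g)$ be coercive and not conformally equivalent to the round model, and let
\[
c_0<\min\bigl\{\Lambda_2,\ (S_*^\kappa+2Y(g)^\kappa)^{1/\kappa}\bigr\}.
\]
Then the nonzero solutions of \eqref{eq:main} with $\mathcal J_g[u]\le c_0$ form a compact subset of $H^1(M)$.
\item There are smooth domains arbitrarily $C^1$ close to the unit ball, and smooth metrics on $S^n$ arbitrarily $C^0$ close to the round metric, for which this set is compact for every $c_0<\Lambda_2$ and noncompact for every $c_0>\Lambda_2$.
\end{enumerate}
\end{introthm}

Part (i) uses the interaction between a bubble and a weak limit of the opposite sign, as in \cite{PV22}. Part (ii) follows from part (i) and Theorem~\ref{thm:main}.

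We describe the construction. Where the metric is flat, bubbles at points $z_i$ with signed charges $Q_i$ interact through $Q^{\mathsf T}AQ$, where $A$ is the matrix of Green's function and its regular part; compare \cite{BLR95}. Blow-up requires a critical point of this expression, whose value is then necessarily zero. This is one condition too many, and a sequence of solutions needs it at infinitely many configurations.

We use two observations. First, a corrugation of the metric or of the boundary acts as a negative potential, and so raises the diagonal of $A$. Corrugations arranged along a tube prescribe any finite jet of the diagonal along its axis, near the jet of a positive constant. Second, suppose the balancing conditions hold to order $N$ along the axis. A corrugation at scale $r$, of size $O(r^{(N+1)/2-2m})$ in $C^m$, then raises the order as much as we wish and creates a new adjustable configuration. Iteration gives an infinite-dimensional family of smooth metrics. We fix the centers and sufficiently small scales of all the solutions, and a fixed-point theorem selects a metric for which every finite-dimensional obstruction vanishes.

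Several ingredients have precedents. Perturbations in a sequence of shrinking regions go back to \cite{BM01,Bre08}. Lowering scalar curvature by $C^0$-small changes is due to Lohkamp \cite{Loh95}, and the dependence of the regular part on a potential is studied in \cite{HH16}. For the removal of Lagrange multipliers by local Pohozaev identities, see \cite{PWY18}. Our metrics are flat to infinite order at the points $p_i$. We do not decide whether compactness holds at all levels for generic or real-analytic metrics, or for nowhere umbilic boundaries.

After the preliminaries, we reduce \eqref{eq:main} to the balancing conditions. We then compute the effect of corrugations on the Green matrix and construct the metric. The compactness theorem is proved in the last section.

\section{Analytic and geometric preliminaries}\label{sec:prelim}

\subsection{Model profiles and bubbles}
Put $F(s)=|s|^{q-2}s$, $q'=q/(q-1)$, and
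\[
I_g(u)=\tfrac12\cN_g(u,u)-\tfrac1q\int_\Sigma|u|^q.
\]
Since $q>2$, the functional $I_g$ is $C^2$, and $I_g''$ is uniformly continuous on bounded sets. Norms of covectors and bilinear forms refer to a fixed $H^1(M)$ norm.

The model space is $\R^n_+=\{y_n\ge0\}$ in case (E) and $\R^n$ in case (Y). In both cases its set $\Sigma$ is $\R^d$. Balls $B_\rho(z)$ are taken in the model space and centered on $\R^d$. The model equation has the solution
\[
U=(n-2)^a\bigl(|y'|^2+(1+y_n)^2\bigr)^{-a}\ \text{ in (E)},\qquad
U=(n(n-2))^{a/2}(1+|y|^2)^{-a}\ \text{ in (Y)}.
\]
Put $U_{z,\varepsilon}(y)=\varepsilon^{-a}U((y-z)/\varepsilon)$. On $M$, the bubble $\cU_{z,\varepsilon}$ is $U_{0,\varepsilon}$ times a fixed radial cutoff, in Fermi or normal coordinates centered at $z$.

Let $\Gamma$ be the multiple of $|y|^{-2a}$ for which $\int\nabla\Gamma\cdot\nabla\phi=\phi(0)$ on the model space. With $b=\int_{\R^d}U^{q-1}$, we have
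\begin{equation}\label{eq:tail}
U_{0,\varepsilon}=b\varepsilon^a\Gamma+O(\varepsilon^{a+1})\quad\text{in $C^2$ on compact sets avoiding the origin.}
\end{equation}
Set $X_0=y\cdot\nabla+a$ and $X_l=\partial_l$ for $1\le l\le d$. We use the following known results.

\begin{proposition}[Standard facts]\label{prop:known}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item The kernel in $\dot H^1$ of the model equation linearized at $U$ is spanned by $X_0U,\dots,X_dU$.
\item A local $H^1$ solution of \eqref{eq:main}, possibly with a smooth source on $\Sigma$, is locally H\"older continuous and $H^2$. For a sequence of local solutions of \eqref{eq:main} converging in $H^1$, the local estimates are uniform.
\item A sequence of solutions with bounded mass is, after extraction, the sum of a solution $u_0$, finitely many rescaled nonzero solutions of the model equation, and a remainder tending to zero in $H^1$. The masses add. A profile of one sign is $\pm U$ up to translation and dilation, and has mass $S_*^\kappa$. Every other profile has mass at least $2S_*^\kappa$.
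\item If $(M,g)$ is not conformally round, its positive solutions form a compact set for $n\le14$ in case \textup{(E)} and $n\le24$ in case \textup{(Y)}.
\end{enumerate}
\end{proposition}

For (i), see \cite{BE91} and \cite[Lemma~2.1]{GKMW26b}. Part (ii) follows from the iteration in \cite{BK79,Che84} and linear regularity theory. Part (iii) is \cite[Proposition~4.1 and Lemma~4.5]{MS26} in case (E); see \cite{Str84,Maz17,CGS89} for case (Y). Part (iv) is \cite[Theorem~1]{GKMW26b} and \cite{KMS09}, with the positive mass theorem in the form recalled in \cite[Section~1]{GKMW26b}. Parts (iii) and (iv) are needed only for Theorem~\ref{thm:threshold}.

\subsection{The Green matrix}
A \emph{flat ball} is a neighborhood of a point of $\Sigma$ that is isometric to a model ball. For $z\in\Sigma$ in a flat ball, let $G_g(z,\cdot)$ be Green's function, defined by $\cN_g(G_g(z,\cdot),\phi)=\phi(z)$. Its regular part
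\[
G_g^{\rm reg}(z,y)=G_g(z,y)-\Gamma(y-z)
\]
is smooth in the flat ball. It is harmonic in $y$, with zero Neumann data in case (E). Both kernels are symmetric on $\Sigma$.

Suppose $p_1,\dots,p_k$ are the centers of disjoint flat balls. For $x=(x_1,\dots,x_k)\in(\R^d)^k$ small, put $z_i=p_i+x_i$ and define
\begin{equation}\label{eq:green-matrix}
A_g(x)_{ii}=G_g^{\rm reg}(z_i,z_i),\qquad A_g(x)_{ij}=G_g(z_i,z_j)\quad(i\ne j).
\end{equation}
Among metrics that are Euclidean on fixed balls about the $z_i$, the matrix $A_g(x)$ and its $x$-derivatives depend continuously on the form $\cN_g$. Indeed, after subtracting a cutoff of $\Gamma$, Green's function solves a Lax--Milgram problem whose right side is independent of $g$, and estimates for harmonic functions apply.

If $(M,g)$ is conformally round, Liouville's theorem extends the coordinates of a flat ball to a stereographic chart. Conformal covariance then gives $G_g^{\rm reg}=0$ on that ball. Hence
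\begin{equation}\label{eq:not-round}
A_g(x)_{11}\ne0\quad\Longrightarrow\quad(M,g)\text{ is not conformally round}.
\end{equation}

\section{Lyapunov--Schmidt reduction and the balancing conditions}

We measure the finite-dimensional obstruction by Pohozaev fluxes through fixed annuli. This requires only an $o(\varepsilon^a)$ bound for the correction.

\begin{proposition}[Reduction to the balancing conditions]\label{prop:reduction}
Fix distinct points $z_i=p_i+x_i$. Let $\mathcal G$ be a $C^\infty$-compact set of coercive metrics that are Euclidean on fixed disjoint balls $B_{3\rho}(z_i)$. Let $\mathcal Q\subset(\R\setminus\{0\})^k$ be compact. For $Q\in\mathcal Q$ put $\sigma_i=\operatorname{sgn}Q_i$ and $\varepsilon_i=\varepsilon|Q_i|^{1/a}$. For small $\varepsilon>0$ there are continuous maps
\[
u_\varepsilon:\mathcal G\times\mathcal Q\to H^1(M),\qquad
(\Pi_\varepsilon,\Pi'_\varepsilon):\mathcal G\times\mathcal Q\to\R^k\times\R^{kd}
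\]
with the following properties. The limits as $\varepsilon\to0$ are uniform in $(g,Q)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $u_\varepsilon-\sum_i\sigma_i\cU_{z_i,\varepsilon_i}\to0$ in $H^1(M)$.
\item $\Pi_\varepsilon\to A_g(x)Q$ and $\Pi'_\varepsilon\to\nabla_x\bigl(Q^{\mathsf T}A_g(x)Q\bigr)$.
\item If $\Pi_\varepsilon=0$ and $\Pi'_\varepsilon=0$ at $(g,Q)$, then $u_\varepsilon(g,Q)$ solves \eqref{eq:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The approximate solution.}
Let $\chi_i$ be a radial cutoff equal to one on $B_\rho(z_i)$ and supported in $B_{2\rho}(z_i)$. Put $U_i=U_{z_i,\varepsilon_i}$ and
\[
\Phi=\sum_iQ_iG_g(z_i,\cdot),\qquad
W=b\varepsilon^a\Phi+\sum_i\sigma_i\chi_i\bigl(U_i-b\varepsilon_i^a\Gamma(\cdot-z_i)\bigr).
\]
The poles cancel, and $W=\sum_i\sigma_i\chi_iU_i+O(\varepsilon^a)$ in $C^1(M)$. By \eqref{eq:tail},
\[
\cN_g(W,\phi)=\sum_i\sigma_i\int_\Sigma\chi_iU_i^{q-1}\phi+O(\varepsilon^{a+1})\|\phi\|_{H^1}.
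\]
Also $|F(W)-\sum_i\sigma_i\chi_iU_i^{q-1}|\le C\varepsilon^a\sum_i\chi_iU_i^{q-2}+C\varepsilon^{a(q-1)}$. Since $(q-2)q'<q$, the functions $\chi_iU_i^{q-2}$ tend to zero in $L^{q'}(\Sigma)$. Therefore
\begin{equation}\label{eq:residual}
\|I_g'(W)\|=o(\varepsilon^a).
\end{equation}

\smallskip\noindent\emph{The correction.}
Fix $0\le\vartheta\in C_c^\infty(\R^d)$, not identically zero, and put $\theta_l=\vartheta X_lU$ on $\R^d$. The matrix $(\int\theta_lX_mU)_{0\le l,m\le d}$ is positive definite. The functions $\theta_{il}=\varepsilon_i^{a-d}\theta_l((\cdot-z_i)/\varepsilon_i)$ are bounded in $L^{q'}(\Sigma)$. Let $\mathcal X$ be the space of $\phi\in H^1(M)$ with $\int_\Sigma\theta_{il}\phi=0$ for all $i,l$.

The form $I_g''(W)$ is uniformly invertible on $\mathcal X$. It is a compact perturbation of $\cN_g$, so it suffices to exclude a sequence with $\varepsilon\to0$ and unit vectors $\phi\in\mathcal X$ such that $I_g''(W)\phi\to0$ in $\mathcal X^*$. Rescale such a sequence at the $i$th bubble and take a weak limit $\phi_\infty\in\dot H^1$. It is orthogonal to the $\theta_l$, and solves the linearized model equation with a source in their span. Testing with $X_mU$ shows that the source vanishes. Proposition~\ref{prop:known}(i) then gives $\phi_\infty=0$. Since $U^{q-2}\in L^\kappa(\R^d)$, local compactness yields $\int_\Sigma|W|^{q-2}\phi^2\to0$. Testing with $\phi$ gives $\cN_g(\phi,\phi)\to0$, a contradiction.

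The contraction principle and \eqref{eq:residual} now give a unique small $\phi\in\mathcal X$ and numbers $\beta_{il}$ such that $u=u_\varepsilon=W+\phi$ satisfies
\begin{equation}\label{eq:multipliers}
I_g'(u)[\psi]=\sum_{i,l}\beta_{il}\int_\Sigma\theta_{il}\psi\quad(\psi\in H^1(M)),
\qquad\|\phi\|_{H^1}=o(\varepsilon^a).
\end{equation}
The implicit function theorem, applied to the pair $(\phi,\beta)$, gives continuity in $(g,Q)$. This proves (i).

\smallskip\noindent\emph{The fluxes.}
Fix $i$, center the coordinates at $z_i$, and write $\chi=\chi_i$. Let $\vec X_m$ be the vector field part of $X_m$, and set
\[
\mathcal B_m(v)=\int\Bigl((\nabla v\cdot\nabla\chi)X_mv-\tfrac12|\nabla v|^2\,\vec X_m\cdot\nabla\chi\Bigr).
\]
This is a continuous quadratic form on $H^1(B_{2\rho}\setminus B_\rho)$. For $v\in H^2$, integration by parts gives $\int\nabla v\cdot\nabla(\chi X_mv)=\mathcal B_m(v)$. Since $u\in H^2$ locally and $d/q=a$,
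\begin{equation}\label{eq:flux}
P_{im}\coloneqq I_g'(u)[\chi X_mu]=\mathcal B_m(u)+\frac1q\int_\Sigma|u|^q\,\vec X_m\cdot\nabla\chi.
\end{equation}
In particular, $P_{im}$ is continuous in $(g,Q)$. On the annulus, $u=b\varepsilon^a\Phi+o(\varepsilon^a)$ in $H^1$. Thus $b^{-2}\varepsilon^{-2a}P_{im}\to\mathcal B_m(\Phi)$.

Write $\Phi=Q_i\Gamma+\psi_i$ near $z_i$. To evaluate the limit, use the smooth functions $v_s=Q_ib^{-1}s^{-a}U_{0,s}+\psi_i$, which tend to $\Phi$ on the annulus as $s\to0$. Their equation gives
\[
\mathcal B_m(v_s)=Q_ib^{-1}s^{-a}\int_{\R^d}\chi U_{0,s}^{q-1}X_mv_s\longrightarrow Q_iX_m\psi_i(0),
\]
because $\int\chi U_{0,s}^{q-1}X_mU_{0,s}=O(s^{aq})$ and $b^{-1}s^{-a}U_{0,s}^{q-1}$ tends to the Dirac mass. By the symmetry of Green's function,
\[
\psi_i(0)=(A_gQ)_i,\qquad 2Q_i\nabla_{\R^d}\psi_i(0)=\nabla_{x_i}(Q^{\mathsf T}A_gQ).
\]
Hence (ii) holds with $(\Pi_\varepsilon)_i=P_{i0}/(ab^2Q_i\varepsilon^{2a})$ and $(\Pi'_\varepsilon)_{im}=2P_{im}/(b^2\varepsilon^{2a})$ for $m\ge1$.

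Finally, put $\widetilde u(y)=\varepsilon_i^au(\varepsilon_iy)$. If all $P_{im}$ vanish, then \eqref{eq:multipliers} gives $\sum_l\beta_{il}\int\theta_lX_m\widetilde u=0$ for every $m$. Since $\widetilde u\to\sigma_iU$ in $L^q_{\rm loc}(\R^d)$, integration by parts shows that this matrix tends to the invertible matrix $\sigma_i\int\theta_lX_mU$. So all $\beta_{il}$ vanish for small $\varepsilon$. This proves (iii).
\end{proof}

\section{Corrugations and the Green matrix}

For $y\in\R^d$ write $y^\perp=(y_2,\dots,y_d)$. Put $e=(1,0,\dots,0)\in\R^d$ and
\[
\mathcal T=\{y\in\R^d:1<|y^\perp|<2\}.
\]
Fix an integer $N\ge0$ and a finite-dimensional space $\mathcal Z\subset C_c^\infty(\mathcal T)$. The amplitudes $\zeta$ below range over a bounded subset of $\mathcal Z$. For small $r>0$ put
\[
\tau=r^{n-2+N}\le r.
\]
Constants may depend on $N$, $\mathcal Z$, and the bound for $\zeta$, but not on $r$.

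\subsection{The model computation}
In case (Y), define
\begin{equation}\label{eq:corr-Y}
w=(\tau/c_n)^{1/2}\,r\,\zeta\sin(y_1/r),\qquad
g_w=dy_1^2+e^{2w}dy_2^2+e^{-2w}dy_3^2+\sum_{l\ge4}dy_l^2.
\end{equation}
In case (E), fix $\xi\in C_c^\infty([0,1))$ equal to one near zero, and define
\begin{equation}\label{eq:corr-E}
w=\frac{(2\tau)^{1/2}}{2c_n}\,r^{3/2}\,\zeta\sin(y_1/r),\qquad
\Theta(y)=\bigl(y',\,y_n+w(y')\xi(y_n)\bigr),\qquad g_w=\Theta^*|dy|^2.
\end{equation}
In both cases $g_w$ is Euclidean outside a fixed compact set $K\subset B_R\cap\{|y^\perp|>1\}$. Let $B=\cN_{g_w}-\cN_{|dy|^2}$. In the next lemma, $\|\cdot\|$ is the norm of $H^1(B_R)$.

\begin{lemma}[Effective potential of a corrugation]\label{lem:model}
One has $|B(\phi,\psi)|\le C\tau^{1/2}\|\phi\|\|\psi\|$. Let $u,v$ range over a bounded set of smooth functions near $K$. There is a function $u^\sharp$ supported in $K$, with $\|u^\sharp\|\le C\tau^{1/2}$, such that
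\begin{align}
\Bigl|\int\nabla u^\sharp\cdot\nabla\phi+B(u,\phi)\Bigr|&\le C(\tau r)^{1/2}\|\phi\|,\label{eq:corrector}\\
B(u+u^\sharp,v)&=-\tau\int_{\R^d}\zeta^2uv+O(\tau r^{1/2}).\label{eq:potential}
\end{align}
The same estimates hold for complex $\zeta$, with $B$ extended holomorphically in $\zeta$.
\end{lemma}

\begin{proof}
In either case, the part of $B(u,v)$ that is linear in $w$ is an integral of smooth functions against $\sin(y_1/r)$ or $\cos(y_1/r)$. Repeated integration by parts makes it smaller than any power of $r$. In particular, it is $O(\tau r)$.

\smallskip\noindent\emph{Case \textup{(Y)}.}
Since $\det g_w=1$, the scalar curvature is
\[
\Scal_{g_w}=-\partial_2^2(e^{-2w})-\partial_3^2(e^{2w})-2\sum_{l\ne2,3}(\partial_lw)^2.
\]
Only $\partial_1$ acts on the oscillating factor. All coefficients of $B$ are therefore $O(\tau^{1/2}r+\tau)=O((\tau r)^{1/2})$. This proves the bound for $B$, and \eqref{eq:corrector} with $u^\sharp=0$. The terms nonlinear in $w$ are $O(\tau r^2)$, except for
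\[
-2c_n(\partial_1w)^2=-\tau\zeta^2\bigl(1+\cos(2y_1/r)\bigr)+O(\tau r).
\]
One integration by parts in the cosine term gives \eqref{eq:potential}.

\smallskip\noindent\emph{Case \textup{(E)}.}
The metric $g_w$ is flat, and its coefficients differ from the Euclidean ones by $O((\tau r)^{1/2})$. Its boundary is isometric to the graph of $w$, so
\[
aH_{g_w}\,d\sigma_{g_w}=2c_n\Bigl(\Delta w-\frac{\nabla^2w(\nabla w,\nabla w)}{1+\nabla w\cdot\nabla w}\Bigr)dy'.
\]
The terms of $B$ nonlinear in $w$ thus have coefficients $O(\tau r+\tau^{3/2}r^{1/2})=O(\tau r)$. Hence $B(u,v)=O(\tau r)$. Moreover, with $h=(2\tau/r)^{1/2}\zeta\sin(y_1/r)$,
\begin{equation}\label{eq:B-main}
B(\phi,\psi)=-\int_{\R^d}h\phi\psi+O((\tau r)^{1/2})\|\phi\|\|\psi\|.
\end{equation}

Put $\widehat h=rh\,e^{-y_n/r}\xi(y_n)$. Then $-\partial_n\widehat h=h$ on the boundary. Since $\sin(y_1/r)e^{-y_n/r}$ is harmonic,
\[
r^{-1}|\widehat h|+|\nabla\widehat h|+|\Delta\widehat h|\le C(\tau/r)^{1/2}e^{-y_n/r}.
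\]
Green's identity and the trace inequality on horizontal slices give
\begin{equation}\label{eq:layer}
\int_{\R^d}h\phi\psi=\int\nabla\widehat h\cdot\nabla(\phi\psi)+\int(\Delta\widehat h)\phi\psi,
\qquad
\int_Ke^{-y_n/r}|\phi|^2\le Cr\|\phi\|^2.
\end{equation}
It follows that $|\int h\phi\psi|\le C\tau^{1/2}\|\phi\|\|\psi\|$, which proves the bound for $B$.

Take $u^\sharp=\widehat hu$, so that $\|u^\sharp\|\le C\tau^{1/2}$. By \eqref{eq:layer},
\[
\int\nabla u^\sharp\cdot\nabla\phi-\int_{\R^d}hu\phi
=\int\bigl(\widehat h\nabla u\cdot\nabla\phi-\phi\nabla\widehat h\cdot\nabla u-u\phi\Delta\widehat h\bigr)
=O((\tau r)^{1/2})\|\phi\|.
\]
Together with \eqref{eq:B-main}, this is \eqref{eq:corrector}. Finally,
\[
B(u^\sharp,v)=-r\int_{\R^d}h^2uv+O(\tau r^{1/2})=-\tau\int_{\R^d}\zeta^2uv+O(\tau r^{1/2}).
\]
No step uses that $\zeta$ is real.
\end{proof}

\subsection{The change of the Green matrix}
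Let $g$ be Euclidean on disjoint balls about $p_1,\dots,p_k$, and let $\boldsymbol\zeta=(\zeta^{(1)},\dots,\zeta^{(k)})\in\mathcal Z^k$. Define $g[\boldsymbol\zeta,r]$ by replacing the Euclidean coefficients at $p_i+ry$ with those of $g_w(y)$, built from $\zeta^{(i)}$.

\begin{lemma}[Expansion of the Green matrix]\label{lem:green}
Let $g$ range over a $C^\infty$-compact set of coercive metrics with common flat balls about the $p_i$. For small $r$, the metric $g'=g[\boldsymbol\zeta,r]$ is coercive and agrees with $g$ outside $\bigcup_i(p_i+rK)$. It satisfies
\begin{equation}\label{eq:size}
\|g'-g\|_{C^m}\le C_mr^{(N+1)/2-2m},\qquad\|\cN_{g'}-\cN_g\|\le Cr^{1/2}.
\end{equation}
For $|x_i|\le2$ and $|x_i^\perp|\le1/2$,
\begin{equation}\label{eq:green-expansion}
A_{g'}(rx)=A_g(rx)+r^N\diag\Bigl(\int_{\R^d}\zeta^{(i)}(y)^2\,\Gamma(y-x_i)^2\,dy\Bigr)+O(r^{N+1/2}).
\end{equation}
The error bound also holds after any fixed number of derivatives in $x$ and $\boldsymbol\zeta$.
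\end{lemma}

\begin{proof}
The coefficients change by $O((\tau r)^{1/2})$, and each derivative on $M$ costs at most $r^{-2}$. This gives the first bound. The rescaling $\phi\mapsto r^a\phi(p_i+r\,\cdot)$ preserves the energy, and by the Sobolev inequality it is uniformly bounded from $H^1(M)$ to $H^1(B_R)$. Lemma~\ref{lem:model} therefore shows that $B_M=\cN_{g'}-\cN_g$ has norm $O(\tau^{1/2})$.

Put $z_i=p_i+rx_i$ and $G_i=G_g(z_i,\cdot)$. Then $G_{g'}(z_i,\cdot)=G_i+v_i$, where $v_i\in H^1(M)$ solves
\[
(\cN_g+B_M)(v_i,\cdot)=-B_M(G_i,\cdot).
\]
The support of $B_M$ avoids the poles, so Green's representation gives
\begin{equation}\label{eq:resolvent}
A_{g'}(rx)_{ij}-A_g(rx)_{ij}=v_i(z_j)=-B_M(G_i+v_i,G_j).
\end{equation}
Near $K$, the rescaling of $r^aG_i$ at $p_l$ is
\[
r^{2a}G_i(p_l+ry)=\delta_{il}\Gamma(y-x_i)+O(r^{2a}),
\]
with all derivatives in $x$ and $y$. Apply Lemma~\ref{lem:model} to these functions. Let $r^aG_i^\sharp$ be the sum over $l$ of the resulting functions $u^\sharp$, transported back to $M$. By \eqref{eq:corrector} and coercivity,
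\[
r^a\|v_i-G_i^\sharp\|_{H^1}\le C\bigl((\tau r)^{1/2}+\tau\bigr)\le C(\tau r)^{1/2}.
\]
Substitute this in \eqref{eq:resolvent}, and use \eqref{eq:potential} and $2a\ge1$. We obtain
\[
r^{2a}v_i(z_j)=\tau\delta_{ij}\int_{\R^d}\zeta^{(i)}(y)^2\,\Gamma(y-x_i)^2\,dy+O(\tau r^{1/2}).
\]
Since $\tau=r^{2a+N}$, this is \eqref{eq:green-expansion}.

The right side of \eqref{eq:resolvent} is bilinear in $(G_i,G_j)$, so the same argument applies to its $x$-derivatives. It is also holomorphic in $\boldsymbol\zeta$, because $\cN_g+B_M$ is inverted by a Neumann series. Cauchy's estimates give the bounds for the $\boldsymbol\zeta$-derivatives.
\end{proof}

\subsection{Jets along a line}
Put $\be=(e,\dots,e)\in(\R^d)^k$. For a function $\varphi$ that is smooth near $0$ and $\be$, define
\[
\mathsf T_N\varphi=\Bigl(\varphi(0),\ \bigl(\partial_s^l\nabla\varphi(s\be)|_{s=0}\bigr)_{0\le l<N}\Bigr),
\qquad
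\mathsf E\varphi=\bigl(\varphi(\be),\nabla\varphi(\be)\bigr).
\]
We use the same symbols for matrix functions, and for functions on $\R^d$ (the case $k=1$). The correction in \eqref{eq:green-expansion} has a sign. The next lemma shows that this is no restriction near a positive constant.

\begin{lemma}[Moments of the squared Green kernel]\label{lem:moments}
For every $N'\ge1$ there are $\zeta_1,\dots,\zeta_L\in C_c^\infty(\mathcal T)$ with disjoint supports such that the functions
\[
\Phi_l(x)=\int_{\R^d}\zeta_l(y)^2\,\Gamma(y-x)^2\,dy\qquad(x\in\R^d,\ |x^\perp|<1)
\]
have the following properties. The vectors $(\mathsf T_{N'},\mathsf E)\Phi_l$ span $\R^{1+N'd}\times\R^{1+d}$, and their sum is $(\mathsf T_{N'},\mathsf E)1$.
\end{lemma}

\begin{proof}
Let $V(y)=(\mathsf T_{N'},\mathsf E)[x\mapsto\Gamma(y-x)^2]$ and $V_0=(\mathsf T_{N'},\mathsf E)1$. Since $4a\ge2$, the integral $\int_{\mathcal T}\Gamma(y-x)^2dy$ converges with all its derivatives for $|x^\perp|<1$. It is independent of $x_1$ and even in $x^\perp$. Hence
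\begin{equation}\label{eq:tube}
\int_{\mathcal T}V(y)\,dy=CV_0,\qquad C>0.
\end{equation}

We claim that $V_0$ is an interior point of the convex cone generated by $V(\mathcal T)$. Otherwise there is a nonzero linear functional $\ell$ with $\ell(V(y))\ge0$ on $\mathcal T$ and $\ell(V_0)\le0$. By \eqref{eq:tube}, $\ell(V(y))=0$ on $\mathcal T$. Analyticity extends this identity to the connected set $\R^d\setminus\{0,e\}$, where it takes the form
\[
\Bigl(\alpha+\sum_{l<N'}\partial_1^l(v_l\cdot\nabla)\Bigr)|y|^{-4a}+(\alpha'+v'\cdot\nabla)|y-e|^{-4a}=0.
\]
The second summand is bounded near $0$. The terms of the first are homogeneous of distinct negative degrees, so each of them vanishes. Thus $\alpha=0$. Integrating from infinity along lines parallel to $e$ gives $v_l\cdot\nabla|y|^{-4a}=0$, so $v_l=0$. Homogeneity about $e$ then gives $\alpha'=0$ and $v'=0$. Hence $\ell=0$, which proves the claim.

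Choose finitely many vectors $V(y)$ that span, and subtract a small multiple of their sum from $V_0$. The difference remains in the cone. Therefore $V_0$ is a combination, with strictly positive coefficients, of spanning vectors $V(y_1),\dots,V(y_L)$ at distinct points of $\mathcal T$. This property is open. We may thus replace the point masses by squares of smooth functions with small disjoint supports, and absorb the coefficients in these functions.
\end{proof}

\section{Construction of the metric}\label{sec:construction}

\subsection{Balanced pairs}
Relabel so that $\sigma_1=1$ and $\sigma_2=-1$. For a symmetric $k\times k$ matrix $A$, let $A_{**}$ be the block with indices $2,\dots,k$, and let $A_{*1}$ be the corresponding part of the first column. If $A_{**}$ is invertible, put
\[
Q(A)=(1,-A_{**}^{-1}A_{*1}),\qquad f(A)=Q(A)^{\mathsf T}AQ(A).
\]
Then
\begin{equation}\label{eq:schur}
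AQ(A)=(f(A),0,\dots,0),\qquad Df(A)[\dot A]=Q(A)^{\mathsf T}\dot AQ(A).
\end{equation}
Let $\mathcal O$ be the open set of such matrices with $A_{11}>0$ and $\sigma_iQ_i(A)>0$ for all $i$.

Corrugations can only raise the diagonal of the Green matrix. At each stage we therefore leave a deficit $\delta D$, to be filled at the next stage. The matrix $D=\diag(\mu_1,\dots,\mu_k)$, with $\mu_i>0$, is fixed in Lemma~\ref{lem:initial}.

\begin{definition}[Balanced pairs]
Let $g$ be coercive and Euclidean near each $p_i$, and let $\delta\ge0$. Put $f_{g,\delta}(x)=f(A_g(x)+\delta D)$. The pair $(g,\delta)$ is \emph{balanced to order $N$} if
\[
A_g(0)+\delta D\in\mathcal O,\qquad\mathsf T_Nf_{g,\delta}=0.
\]
\end{definition}

\begin{lemma}[The initial pair]\label{lem:initial}
There are a metric $g_0$, points $p_i$, and a positive diagonal matrix $D$ such that $(g_0,1)$ is balanced to order zero, with $\|g_0-g_*\|_{C^0}+\|\cN_{g_0}-\cN_{g_*}\|$ as small as we wish. If $(M,g_*)$ is a Euclidean domain, then $g_0$ can be taken to be induced by an embedding $C^1$ close to the inclusion.
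\end{lemma}

\begin{proof}
Choose model coordinates at a point of $\Sigma$ in which $g_*(0)$ is Euclidean. Let $g_0=g_*+\chi(y/\rho)(|dy|^2-g_*)$, where $\chi$ is a cutoff equal to one near zero. The difference $g_0-g_*$ and its first two derivatives are $O(\rho)$, $O(1)$, and $O(\rho^{-1})$. The scalar curvature changes by $O(\rho)$ in $L^{n/2}(M)$, and the mean curvature by $O(\rho)$ in $L^{n-1}(\partial M)$. Hence the energy forms differ by $O(\rho)$.

For a Euclidean domain, write the boundary as the graph of a function $\psi$ over a tangent plane. Replace $\psi$ by $(1-\chi(\cdot/\rho))\psi$, using a diffeomorphism supported at scale $\rho$. The same bounds hold. In either case, fix a small $\rho$; then $g_0$ has a flat ball about $0$.

Choose distinct points $\xi_1,\dots,\xi_k\in\R^d$. For $i\ge3$, take $\xi_i$ closer to $\xi_2$ than to $\xi_1$ if $\sigma_i=1$, and closer to $\xi_1$ otherwise. Let $A^0$ have zero diagonal and off-diagonal entries $\Gamma(\xi_i-\xi_j)$. Put $Q=(1,-1,s\sigma_3,\dots,s\sigma_k)$, and for any symmetric $A$ set
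\[
D(A)=\diag\bigl(-(AQ)_i/Q_i\bigr).
\]
Thus $(A+D(A))Q=0$. As $s\downarrow0$, the first two entries of $D(A^0)$ tend to $A^0_{12}>0$, and the others tend to $+\infty$. Fix $s$ so small that $D(A^0)$ and $(A^0+D(A^0))_{**}$ are positive definite.

For all $A$ near $A^0$ we then have $D(A)>0$, $A+D(A)\in\mathcal O$, and $f(A+D(A))=0$. These properties are invariant under positive scaling of $A$. Take $p_i=\lambda\xi_i$. Since $\lambda^{2a}A_{g_0}(0)\to A^0$ as $\lambda\downarrow0$, we may fix a small $\lambda$ and set $D=D(A_{g_0}(0))$.
\end{proof}

\subsection{Raising the order}
Let $\mathbb B$ be the closed unit ball of $\R^{1+kd}$.

\begin{proposition}[The inductive step]\label{prop:step}
Let $(g_\theta,\delta_\theta)$ be a continuous family, over a compact parameter space, of pairs balanced to order $N\ge0$, with common flat balls about the $p_i$. Let $N'\ge1$. There are $\eta>0$, a finite-dimensional space $\mathcal Z\subset C_c^\infty(\mathcal T)$, and a bounded subset of $\mathcal Z^k$ such that the following holds for all small $r$. On the set
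\[
\{(\theta,\delta',t):\ \delta_\theta=r^N,\ 0\le\delta'\le r^{N+1},\ t\in\mathbb B\}
\]
there is a continuous map $\boldsymbol\zeta$ into that bounded subset for which $g'=g_\theta[\boldsymbol\zeta,r]$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item the pair $(g',\delta')$ is balanced to order $N'$;
\item $A_{g'}(r\be)\in\mathcal O$ and $\bigl(f_{g',0}(r\be),\,r\nabla f_{g',0}(r\be)\bigr)=\eta r^Nt$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=g_\theta$ and $\delta=r^N$, and call $(\mathsf T_{N'},\mathsf E)\varphi$ the \emph{data} of $\varphi$. Let $\mathcal Z$ be the span of the functions in Lemma~\ref{lem:moments}. For small $c=(c_{il})\in\R^{kL}$, put
\[
\zeta^{(i)}=\sum_l(\mu_i+c_{il})^{1/2}\zeta_l,\qquad g'=g[\boldsymbol\zeta,r].
\]
Set $\widehat A(x)=A_g(rx)+\delta D$. The matrices $\widehat A(0)$ lie in a fixed compact subset of $\mathcal O$. The function $\sum_l\Phi_l$ has the data of the constant $1$, and $\delta'\le r\delta$. By Lemma~\ref{lem:green}, the data of both $A_{g'}(rx)$ and $A_{g'}(rx)+\delta'D$ therefore agree with those of
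\begin{equation}\label{eq:data}
\widehat A(x)+\delta\diag\Bigl(\sum_lc_{il}\Phi_l(x_i)\Bigr)
\end{equation}
up to $O(\delta r^{1/2})$. The same holds after one derivative in $c$. In particular, for small $r$ and $|c|$, both matrices lie in $\mathcal O$ at $x=0$ and $x=\be$. It remains to solve
\[
\Xi(c)\coloneqq\delta^{-1}\bigl(\mathsf T_{N'}[f_{g',\delta'}(r\,\cdot)],\ \mathsf E[f_{g',0}(r\,\cdot)]\bigr)=(0,\eta t).
\]

By the chain rule, $\mathsf T_{N'}(f\circ A)$ is a smooth function of $\mathsf T_{N'}A$, and $\mathsf E(f\circ A)$ is a smooth function of $\mathsf EA$. Since $(g,\delta)$ is balanced to order $N$,
\[
\nabla f_{g,\delta}(s\be)=O(|s|^N),\qquad f_{g,\delta}(s\be)=O(|s|^{N+1}).
\]
The data of $f\circ\widehat A=f_{g,\delta}(r\,\cdot)$ are thus $O(r^{N+1})=O(r\delta)$. Hence
\[
\Xi(0)=O(r^{1/2}).
\]

The data of $\widehat A$ differ by $O(r)$ from those of the constant matrix $\widehat A(0)$. With $Q=Q(\widehat A(0))$, equations \eqref{eq:schur} and \eqref{eq:data} give
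\[
D\Xi(c)=\mathcal L+O(r^{1/2}+|c|),\qquad
\mathcal L\dot c=(\mathsf T_{N'},\mathsf E)\Bigl[\sum_{i,l}Q_i^2\,\dot c_{il}\,\Phi_l(x_i)\Bigr].
\]
By Lemma~\ref{lem:moments}, the data of the $i$th summand, as a function of $x_i\in\R^d$, can be chosen freely. The gradient in $x_i$ sees only that summand, and the two function values are sums of freely chosen numbers. Thus $\mathcal L$ is surjective. Its right inverse $\mathcal R=\mathcal L^{\mathsf T}(\mathcal L\mathcal L^{\mathsf T})^{-1}$ is bounded and continuous in $\theta$.

Choose $\eta$ small and then $r$ small. The map
\[
v\longmapsto v-\Xi(\mathcal Rv)+(0,\eta t)
\]
has Lipschitz constant at most $1/2$ on $\{|v|\le4\eta\}$, and its value at zero has norm at most $2\eta$. Its fixed point depends continuously on $(\theta,\delta',t)$, and $c=\mathcal Rv$ is the required solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
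\emph{A compact family of metrics.}
Put $N_1=0$ and $N_j=4j$ for $j\ge2$. We construct numbers $r_j,\eta_j>0$ and continuous families
\[
g_j(t_1,\dots,t_j;\delta),\qquad t_1,\dots,t_j\in\mathbb B,\quad0\le\delta\le r_j^{N_j+1},
\]
such that $(g_j,\delta)$ is balanced to order $N_{j+1}$, $A_{g_j}(r_j\be)\in\mathcal O$, and $\Psi_j(g_j)=t_j$. Here
\[
\Psi_j(g)=\eta_j^{-1}r_j^{-N_j}\bigl(f_{g,0}(r_j\be),\,r_j\nabla f_{g,0}(r_j\be)\bigr).
\]
For $j=1$, apply Proposition~\ref{prop:step} to the pair $(g_0,1)$ of Lemma~\ref{lem:initial}. For $j\ge2$, apply it to the family $(g_{j-1},\delta)$, with $r_j^{N_j}\le r_{j-1}^{N_{j-1}+1}$. Thus $g_j$ is a corrugation at scale $r_j$ of
\[
\widehat g_{j-1}=g_{j-1}(t_1,\dots,t_{j-1};r_j^{N_j}),\qquad\widehat g_0=g_0.
\]

We impose further smallness conditions on $r_j$. Put $z_i^j=p_i+r_je$. For $j\ge2$, require that the supports of the $j$th corrugation and the balls $B_{r_j}(z_i^j)$ lie in $\bigcup_iB_{r_{j-1}/4}(p_i)$. The $j$th corrugation stays at distance greater than $r_j$ from the axis $p_i+\R e$. Consequently, every metric in the construction is Euclidean on all the balls $B_{r_j/2}(z_i^j)$.

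Once $g_j$ is constructed, compactness gives $\omega_j>0$ with the following property. If $g$ is Euclidean on the balls $B_{r_j/2}(z_i^j)$ and $\|\cN_g-\cN_{g_j(t_1,\dots,t_j;\delta)}\|\le\omega_j$, then $g$ is coercive and
\begin{equation}\label{eq:tolerance}
A_g(r_j\be)\in\mathcal O,\qquad|\Psi_j(g)-t_j|\le\tfrac13.
\end{equation}
Fix a small $\omega_0>0$. By \eqref{eq:size} and the choice of $N_j$, we may require
\[
\|\cN_{g_j}-\cN_{\widehat g_{j-1}}\|\le2^{-j}\min_{0\le l<j}\omega_l,
\qquad
\|g_j-\widehat g_{j-1}\|_{C^{j-1}}\le2^{-j}\omega_0.
\]
Then $\widehat g_j$ converges in $C^\infty$, uniformly in $t=(t_j)\in\mathbb B^{\mathbb N}$, to a coercive metric $g(t)$. The map $t\mapsto g(t)$ is continuous for the product topology, so its image is compact. Each $g(t)$ satisfies \eqref{eq:tolerance} for every $j$.

By \eqref{eq:not-round}, no $g(t)$ is conformally round. Its energy form and its measure on $\Sigma$ are as close as we wish to those of $g_*$. Hence $\|g(t)-g_*\|_{C^0}+|Y(g(t))-Y(g_*)|<\omega$.

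For a Euclidean domain, the corrugations \eqref{eq:corr-E} are pullbacks by maps with disjoint supports. The gradients of their displacements obey the first bound in \eqref{eq:size}, and we impose the same summability on them. The maps then combine to a smooth embedding $C^1$ close to the inclusion, and this embedding induces $g(t)$.

\smallskip\noindent\emph{Charges and scales.}
Let $\mathbb B'$ be the closed unit ball of $\R^{k-1}$. For $s_j\in\mathbb B'$ and $A=A_{g(t)}(r_j\be)$, put
\[
Q^j(t,s_j)=\bigl(1,\ A_{**}^{-1}(\nu_js_j-A_{*1})\bigr).
\]
The last $k-1$ entries of $AQ^j$ are $\nu_js_j$, and $Q^j\to Q(A)$ uniformly as $\nu_j\downarrow0$. By \eqref{eq:schur}, we can fix $\nu_j>0$ so small that $Q^j$ has the signs $\sigma_i$ and
\[
\Bigl|\eta_j^{-1}r_j^{-N_j}\bigl((AQ^j)_1,\ r_j(Q^j)^{\mathsf T}\nabla A_{g(t)}(r_j\be)\,Q^j\bigr)-\Psi_j(g(t))\Bigr|\le\tfrac13.
\]
Apply Proposition~\ref{prop:reduction} at the centers $z_i^j$ to $(g(t),Q^j(t,s_j))$, and define
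\[
V_j=\eta_j^{-1}r_j^{-N_j}\bigl((\Pi_\varepsilon)_1,\ r_j\Pi'_\varepsilon\bigr),\qquad
V_j'=\nu_j^{-1}\bigl((\Pi_\varepsilon)_i\bigr)_{i\ge2}.
\]
Fix $\varepsilon=\varepsilon^{(j)}$, independent of $(t,s_j)$, so small that
\begin{equation}\label{eq:near-identity}
|V_j(t,s_j)-t_j|\le1,\qquad|V_j'(t,s_j)-s_j|\le1.
\end{equation}
This is possible by Proposition~\ref{prop:reduction}(ii) and \eqref{eq:tolerance}. Require also that all the scales $\varepsilon_i$, and the error in Proposition~\ref{prop:reduction}(i), are less than $1/j$.

\smallskip\noindent\emph{The fixed point.}
By \eqref{eq:near-identity}, the continuous map
\[
(t_j,s_j)_{j\ge1}\longmapsto\bigl(t_j-V_j(t,s_j),\ s_j-V_j'(t,s_j)\bigr)_{j\ge1}
\]
sends the compact convex set $(\mathbb B\times\mathbb B')^{\mathbb N}$ into itself. The Schauder--Tychonoff theorem gives a fixed point. There $V_j=0$ and $V_j'=0$ for every $j$. Put $g=g(t)$. By Proposition~\ref{prop:reduction}(iii), each function $u_j=u_{\varepsilon^{(j)}}(g,Q^j)$ solves \eqref{eq:main} for this one metric. These solutions satisfy \eqref{eq:blowup}, so their masses tend to $kS_*^\kappa$ while $u_j\rightharpoonup0$. The remaining assertions follow.\qed

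\section{Critical points and compactness below the two-bubble level}

In this section the dimensions are those of Theorem~\ref{thm:threshold}. Put $\ell=1$ in case (E) and $\ell=2$ in case (Y). The dimensional hypothesis is exactly $a<2\ell$. In case (E) we choose a conformal representative with $H_g=0$. Write $I=I_g$, $\cU=\cU_{z,\varepsilon}$, and $Z=\varepsilon\partial_\varepsilon\cU$, so that $|Z|\le C\cU$.

\begin{lemma}[Standard-bubble estimates]\label{lem:bubble}
Uniformly in $z\in\Sigma$,
\[
\|I'(\cU)\|+\|I''(\cU)Z\|+\|\cU+\cU^{q-2}\|_{L^{q'}(\Sigma)}=o(\varepsilon^{a/2}),
\qquad I'(\cU)[Z]=o(\varepsilon^a).
\]
\end{lemma}

\begin{proof}
In the chosen coordinates the metric differs from the Euclidean one by $O(|y|^\ell)$. Use the model equation and its linearization, and integrate the explicit profile. This bounds the first three norms by $C(\varepsilon^\ell+\varepsilon^a)|\log\varepsilon|$.

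For the last estimate, note that $I'(\cU)[Z]=\varepsilon\partial_\varepsilon I(\cU)$. In case (E), the only first-order term of the metric is a multiple of $y_n\mathrm{II}(z)$, where $\mathrm{II}$ is the second fundamental form. It is trace-free and integrates to zero against functions radial in $y'$. In case (Y), the odd-order terms integrate to zero. For $n\ge5$ the second-order terms cancel because of the coefficient $c_n$, by Aubin's expansion \cite{Aub76}; for $n\le4$ they are $O(\varepsilon^{2a}|\log\varepsilon|)$. In both cases the remaining terms, including the cutoff errors, are $O((\varepsilon^{2\ell}+\varepsilon^{2a})|\log\varepsilon|)$. Since $a<2\ell$, the lemma follows.
\end{proof}

\begin{proposition}[One bubble over a negative solution]\label{prop:obstruction}
Let $u_0<0$ solve \eqref{eq:main}. There is no sequence of solutions with $u_j-u_0-\cU_{z_j,\varepsilon_j}\to0$ in $H^1(M)$ and $\varepsilon_j\to0$.
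\end{proposition}

\begin{proof}
Suppose there is one, with $z_j\to p$. The solution $u_0$ may be degenerate, so we first localize.

\smallskip\noindent\emph{A local decomposition.}
Choose a coordinate ball $\Omega$ about $p$ so small that $I''(u_0)$ is coercive on the space $H_\Omega$ of $H^1$ functions vanishing outside $\Omega$. Take the bubble cutoffs supported in a fixed compact subset of $\Omega$. The implicit function theorem gives $v_j\in u_j+H_\Omega$ with $I'(v_j)=0$ on $H_\Omega$ and $v_j\to u_0$ in $H^1$. By Proposition~\ref{prop:known}(ii), the convergence is uniform on compact subsets of $\Omega$.

Adjust $(z_j,\varepsilon_j)$ to minimize locally the energy norm of $\phi_j=u_j-v_j-\cU_{z_j,\varepsilon_j}$. Then $\phi_j\in H_\Omega$, $\phi_j\to0$, and $\phi_j$ is energy-orthogonal to the parameter derivatives of the bubble. We now drop the index $j$.

For functions in $H_\Omega$ with these orthogonality properties,
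\[
\|\phi\|_{H^1}\le C\|I''(v+\cU)\phi\|_{H_\Omega^*}.
\]
This follows from the contradiction argument in Proposition~\ref{prop:reduction}. The rescaled weak limit vanishes by Proposition~\ref{prop:known}(i), and the unrescaled weak limit vanishes by the choice of $\Omega$. Since $v$ is bounded on the support of $\cU$,
\begin{equation}\label{eq:interaction}
|F(v+\cU)-F(v)-F(\cU)|+|F'(v+\cU)-F'(\cU)|\,\cU\le C(\cU+\cU^{q-2}).
\end{equation}
Lemma~\ref{lem:bubble} gives $\|I'(v+\cU)\|_{H_\Omega^*}=o(\varepsilon^{a/2})$. Expanding $I'(v+\cU+\phi)=0$, we obtain $\|\phi\|_{H^1}=o(\varepsilon^{a/2})$.

\smallskip\noindent\emph{The scale equation.}
Distinguish the region where $\cU$ exceeds twice the bound for $|v|$ from its complement. In both regions,
\[
|F(v+\cU+\phi)-F(v+\cU)-F'(v+\cU)\phi|\,\cU\le C\bigl(\cU^{q-2}\phi^2+|\phi|^q+\cU|\phi|\bigr).
\]
Together with \eqref{eq:interaction} and Lemma~\ref{lem:bubble}, this shows that $\phi$ contributes $o(\varepsilon^a)$ to $I'(u)[Z]$. Since $I'(v)[Z]=0$ and $I'(\cU)[Z]=o(\varepsilon^a)$,
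\[
0=I'(u)[Z]=-\int_\Sigma F'(\cU)vZ-\int_\Sigma EZ+o(\varepsilon^a),
\]
where $E=F(v+\cU)-F(v)-F(\cU)-F'(\cU)v$. Rescaling shows that the first integral is $ab\,u_0(p)\varepsilon^a+o(\varepsilon^a)$.

Fix a large number $L$. On $\{\cU\ge L\}$ we have $|EZ|\le C(L^{-1}+L^{2-q})\cU^{q-1}$, and $\int_\Sigma\cU^{q-1}=O(\varepsilon^a)$. On $\{\cU<L\}$ we have $|EZ|\le C_L\,\cU(\cU+\cU^{q-2})$. The integral over this second set is $o(\varepsilon^a)$ by dominated convergence, because $\cU\le C\varepsilon^a|y|^{-2a}$ and $2a<d$. Letting $\varepsilon\to0$ and then $L\to\infty$ gives $u_0(p)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Testing \eqref{eq:main} with the positive and negative parts $u^\pm$ gives $\|u^\pm\|_q^q=\cN_g(u^\pm,u^\pm)\ge Y(g)\|u^\pm\|_q^2$. Hence each part of a sign-changing solution has mass at least $Y(g)^\kappa$.

(i) Take solutions with $\mathcal J_g[u_j]\le c_0$, and apply Proposition~\ref{prop:known}(iii). If there is no profile, a subsequence converges, and its limit is a nonzero solution satisfying the same bound. Otherwise, since $c_0^\kappa<2S_*^\kappa$, there is exactly one profile, and it has one sign. After a global change of sign, $u_j=u_0+\cU_{z_j,\varepsilon_j}+o(1)$.

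The mass of $u_0$ is at most $c_0^\kappa-S_*^\kappa<2Y(g)^\kappa$, so $u_0$ does not change sign. If $u_0\ge0$, the negative parts of $u_j$ tend to zero in $L^q(\Sigma)$. They therefore vanish for large $j$, contrary to Proposition~\ref{prop:known}(iv). In the remaining case, the strong maximum principle and Hopf's lemma give $u_0<0$. This contradicts Proposition~\ref{prop:obstruction}.

(ii) Apply Theorem~\ref{thm:main} with $k=2$ to the unit ball or the round sphere. Choose $\omega$ so small that $2Y(g)^\kappa>S_*^\kappa$. Part (i) then gives compactness for every $c_0<\Lambda_2$, while the solutions \eqref{eq:blowup} give noncompactness for every $c_0>\Lambda_2$.
\end{proof}

\end{document}
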